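\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}

\newcommand{\rhoeff}{\rho_{\rm eff}}
\newcommand{\peff}{p_{\rm eff}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cp}{c_{\phi}}

\begin{document}

\title{The logotropic diffusion law from a symmetry of unimodular gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the diffusion function $Q=3A\ln a+Q_{c}$, recently found to reproduce the homogeneous background of the logotropic dark fluid, follows from a symmetry. For cold matter coupled to the gradient of a scalar clock, invariance of the action under a change of the unit of the clock forces $\dot Q=3AH$, with $A\neq0$ allowed in unimodular gravity but not in general relativity. We find all the invariant Lagrangians. The simplest reproduces the logotropic fluid on arbitrary spacetimes, and a linear breaking of the symmetry gives exactly the saturating law that had been introduced by hand. Positivity of the energy requires $A>0$. Together with causality, it can be maintained until the logotropic sound speed reaches unity, and in no invariant theory any longer; the saturating theory can retain both properties forever. Finally, we exhibit theories with these same backgrounds and no Jeans scale. We prove, in relativistic linear theory, that their density contrast follows that of cold dark matter uniformly in the wavenumber, to within $6\%$ today for a luminal clock and the original value of $A$. That value exceeds the structure formation limit on the perfect fluid by a factor of about $6000$.
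\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In unimodular gravity (UG) the volume element is not varied, and only the trace-free part of the Einstein equations is imposed \cite{Anderson1971,Unruh1989,Ellis2011}. A constant added to the Lagrangian then has no effect, and the divergence of the matter stress tensor may be any gradient \cite{Josset2017},
\begin{equation}
G_{\mu\nu}=T_{\mu\nu}-Qg_{\mu\nu},\qquad
J_{\mu}\equiv\nabla^{\nu}T_{\mu\nu}=\nabla_{\mu}Q .
\label{eq:UG}
\end{equation}
These equations do not determine the diffusion function $Q$. It is usually postulated \cite{Corral2020}, or obtained from a model of Planck-scale dissipation \cite{Pellecchia2026}.

The logotropic dark fluid (LDF) of Chavanis \cite{Chavanis2016} describes dark matter and dark energy together, with pressure and energy density
\begin{equation}
P=A\ln(n/\rho_{P}),\qquad \epsilon=n-P-A ,
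\label{eq:LDF}
\end{equation}
where $n$ is the rest-mass density and $\rho_{P}$ the Planck density. Cruz and Lepe \cite{CruzLepe2026} showed that its homogeneous cosmology is that of \eqref{eq:UG} with pressureless matter and
\begin{equation}
Q=3A\ln a+Q_{c},\qquad \rho=n-A .
\label{eq:Qlog}
\end{equation}
The fluid turns superluminal at $a_{s}=a_{M}/2^{1/3}$ and phantom at $a_{M}=(n_{0}/A)^{1/3}$. They removed both features with the saturating law
\begin{equation}
\dot Q=\frac{3AH}{[1+(a/a_{\ast})^{3}]^{2}},\qquad a_{\ast}<a_{M}.
\label{eq:Qsat}
\end{equation}
Their work leaves open the origin of both laws, neither of which can be sustained by thermal conduction \cite{CruzLepe2026b}, and the form of $J_{\mu}$ away from homogeneity. The second question decides whether the model is viable. As a perfect fluid the LDF develops the acoustic oscillations that exclude many unified models \cite{Sandvik2004,Chavanis2022}. With $\rho_{\Lambda}$ the present dark energy density, Ferreira and Avelino \cite{Ferreira2017} found that the growth of structure requires $B\equiv A/\rho_{\Lambda}<6\times10^{-7}$, whereas the model has $B=3.53\times10^{-3}$.

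Some partial answers are known. Wands, De-Santiago and Wang \cite{Wands2012} showed that any perfect fluid splits covariantly into dust and an inhomogeneous vacuum energy, and Lagrangians for the LDF have been reconstructed in Ref.~\cite{Chavanis2021}. Both constructions take the equation of state as input and inherit its sound speed. The sound speed can be removed by directing the energy transfer along an irrotational matter flow \cite{Wands2012}, and actions of this kind exist \cite{Lim2010,deCruz2026}. One can in this way tune $Q$, as a function of proper time, to a single logotropic history. But $\dot Q$ is then a function of $Q$ alone, and cannot equal $3AH$ for every matter density.

Our aim is to derive both laws from an action and to use that action beyond the background. Section~\ref{sec:frames} sets up the field equations. In Sec.~\ref{sec:correspondence} we show that a symmetry peculiar to UG forces \eqref{eq:Qlog}, and that the simplest invariant theory contains the full nonlinear LDF. Section~\ref{sec:consequences} obtains the saturating law, the sharp range of stability and causality, and a bound on the growth of structure that holds on all scales. Section~\ref{sec:nottransfer} states what is lost and what remains unproved.

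Our units are $8\pi G=c=1$ and the signature is $(-,+,+,+)$. Cosmological backgrounds are Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW), flat unless stated otherwise, with $a=1$ and $n=n_{0}$ today. A dot is a derivative with respect to cosmic time, and subscripts on Lagrangians are partial derivatives.

\section{Unimodular gravity with a clock and its effective fluid}
\label{sec:frames}

We describe matter by three comoving labels, in terms of which the density $\sqrt{-g}\,nu^{\mu}$ is identically conserved and independent of the metric. We add a scalar $\phi$ that increases along the flow, and call it the clock. Its gradient defines a rate $y$ and a drift $w_{\mu}$ orthogonal to $u^{\mu}$,
\begin{equation}
y=u^{\mu}\nabla_{\mu}\phi>0,\qquad
\nabla_{\mu}\phi=y\,(w_{\mu}-u_{\mu}) .
\label{eq:yw}
\end{equation}
Every scalar built algebraically from $nu^{\mu}$ and $\nabla_{\mu}\phi$ is a function of $n$, $y$ and $W\equiv w_{\mu}w^{\mu}$. We therefore consider
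\begin{equation}
S=\int\dd^{4}x\sqrt{-g}\left[\tfrac12R+L(n,y,W)\right],
\label{eq:action}
\end{equation}
with $L$ smooth and $\sqrt{-g}$ held fixed. In general relativity (GR) such Lagrangians are familiar from superfluids \cite{Nicolis2011,Celoria2017} and from the coupled dark sectors of Pourtsidou, Skordis and Copeland \cite{Pourtsidou2013}, whose stress tensor we now write in our variables.

A variation of the metric gives
\begin{align}
\delta n&=-\tfrac12n\,(g^{\mu\nu}+u^{\mu}u^{\nu})\,\delta g_{\mu\nu},\nonumber\\
\delta y&=\tfrac12y\,u^{\mu}u^{\nu}\delta g_{\mu\nu},\\
\delta W&=-(Wu^{\mu}u^{\nu}-2u^{\mu}w^{\nu}+w^{\mu}w^{\nu})\,\delta g_{\mu\nu}.\nonumber
\end{align}
The total stress tensor is thus $\mathcal{T}_{\mu\nu}=T_{\mu\nu}+(L-nL_{n})g_{\mu\nu}$, where
\begin{align}
T_{\mu\nu}&=\rho\,u_{\mu}u_{\nu}-2\beta\,u_{(\mu}w_{\nu)}+\beta\,w_{\mu}w_{\nu},
\label{eq:T}\\
\beta&\equiv-2L_{W},\qquad \rho\equiv yL_{y}-nL_{n}+\beta W .
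\label{eq:rho}
\end{align}
A variation of the clock gives $\nabla_{\mu}s^{\mu}=0$, with
\begin{equation}
s^{\mu}=\frac{1}{y}\left[\beta w^{\mu}-(yL_{y}+\beta W)\,u^{\mu}\right].
\label{eq:current}
\end{equation}

The matter and clock equations are obtained at fixed metric, so they are the same as in GR. By the Noether identity, $\nabla^{\nu}\mathcal{T}_{\mu\nu}$ is a linear combination of the gradients of $\phi$ and of the three labels, with these equations as coefficients. The four gradients are independent because $y\neq0$. The equations are therefore equivalent to $\nabla^{\nu}\mathcal{T}_{\mu\nu}=0$. The trace-free Einstein equations and the Bianchi identity now give \eqref{eq:UG}, with
\begin{equation}
Q=nL_{n}-L+\Lambda_{0}
\label{eq:Qgen}
\end{equation}
and $\Lambda_{0}$ an integration constant. Each $L$ thus fixes $J_{\mu}$ on every spacetime.

On an FLRW background isotropy sets $w_{\mu}=0$, so that $T_{\mu\nu}$ is pressureless and
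\begin{equation}
3H^{2}=\rho+Q,\quad \dot H=-\tfrac12\rho,\quad \dot\rho+3H\rho=-\dot Q .
\label{eq:FLRW}
\end{equation}
The effective fluid has $\rhoeff=\rho+Q$, $\peff=-Q$ and adiabatic sound speed $c_{s}^{2}=\dot Q/(3H\rho)$, as in Ref.~\cite{CruzLepe2026}.

\section{The correspondence from a symmetry}
\label{sec:correspondence}

The action is insensitive to the origin of the clock. We ask that it also be insensitive to its unit: under
\begin{equation}
\phi\to\ell\,\phi,\qquad \ell={\rm const}>0,
\label{eq:symmetry}
\end{equation}
$S$ may change only by boundary terms and by terms independent of the fields. Unlike the scale invariance combined with UG in Ref.~\cite{Shaposhnikov2009}, this transformation leaves the metric and the matter untouched.

\emph{Up to a total derivative, the Lagrangians invariant under \eqref{eq:symmetry} in UG are exactly}
\begin{equation}
L=F(n,W)-A\ln y ,
\label{eq:class}
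\end{equation}
\emph{with $F$ arbitrary and $A$ constant. In GR the same requirement forces $A=0$.}

To see this, note that \eqref{eq:symmetry} rescales $y$ and preserves $n$ and $W$. The infinitesimal change of $L$ is $N\equiv yL_{y}$, and invariance requires that $N$, taken as a Lagrangian, contribute nothing to the field equations. In UG its stress tensor must then be proportional to the metric. The tensor \eqref{eq:T} has rank at most two, so it is proportional to the metric only if it vanishes. This gives $N_{W}=0$ and $yN_{y}=nN_{n}$, that is, $N=N(ny)$. The contribution to the clock equation is
\begin{equation}
\nabla_{\mu}(N'nu^{\mu})=nN''\,u^{\mu}\nabla_{\mu}(ny),
\end{equation}
which vanishes identically only if $N''=0$. Hence $yL_{y}=-A+Cny$ with constant $A$ and $C$. Integrating in $y$ and dropping $Cny=\nabla_{\mu}(C\phi\,nu^{\mu})$ yields \eqref{eq:class}. Conversely, \eqref{eq:class} changes the action by $-A\ln\ell\int\dd^{4}x\sqrt{-g}$. This is independent of the fields in UG. In GR it changes the cosmological constant unless $A=0$, which completes the proof.

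We take the matter to be cold, meaning that it has no pressure of its own when there is no drift: $F_{nn}(n,0)=0$. Normalizing $n$ to be the rest-mass density and dropping a constant, we are left with
\begin{equation}
L=-n-A\ln y+f(n,W),\qquad f(n,0)=0 ,
\label{eq:L}
\end{equation}
and we assume $A\neq0$ from now on. Equations \eqref{eq:current} and \eqref{eq:Qgen} give the covariant diffusion law,
\begin{gather}
Q=A\ln y+nf_{n}-f+\Lambda_{0},
\label{eq:Qcov}\\
\nabla_{\mu}\!\left[\frac{(A-\beta W)\,u^{\mu}+\beta w^{\mu}}{y}\right]=0 .
\label{eq:clock}
\end{gather}
Wherever $w_{\mu}=0$ these reduce to $Q=A\ln y+\Lambda_{0}$ and $\nabla_{\mu}(u^{\mu}/y)=0$, so that
\begin{equation}
u^{\mu}\nabla_{\mu}Q=A\,\nabla_{\mu}u^{\mu},\qquad \rho=n-A .
\label{eq:local}
\end{equation}
\emph{Every FLRW solution of every theory \eqref{eq:L} therefore obeys the logotropic law \eqref{eq:Qlog}.} The Friedmann equation was not used, so this holds for any spatial curvature and in the presence of any other minimally coupled species. The law $\dot Q=3AH$ expresses the conservation of the clock charge, $y\propto a^{3}$, and the logarithm is the only dependence on $y$ that the symmetry permits.

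By \eqref{eq:T}, the matter tensor has the form $\rho u_{\mu}u_{\nu}$ in all configurations if and only if $\beta\equiv0$, that is, $f=0$. In this minimal theory \eqref{eq:local} holds on arbitrary spacetimes. Since $nu^{\mu}$ and $u^{\mu}/y$ are both conserved, $n_{\rm ref}\equiv ny\,e^{\Lambda_{0}/A}$ is constant along each flow line. The source of \eqref{eq:UG} is then a perfect fluid with
\begin{equation}
\peff=A\ln(n/n_{\rm ref}),\qquad \rhoeff=n-\peff-A .
\end{equation}
If $n_{\rm ref}=\rho_{P}$ on an initial slice, this is \eqref{eq:LDF} at all times. Conversely, given a solution of the Einstein equations with the LDF as source, set $\Lambda_{0}=0$ and integrate $u^{\mu}\nabla_{\mu}\phi=\rho_{P}/n$ along the flow from an initial slice. Then $\mathcal{T}_{\mu\nu}$ is the conserved stress tensor of the LDF, and all the equations of Sec.~\ref{sec:frames} hold. \emph{The LDF is exactly the sector of the minimal theory with uniform $n_{\rm ref}=\rho_{P}$, with no restriction on inhomogeneity, shear or vorticity.} The theories with $f\neq0$ share its backgrounds but not its perturbations.

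\section{Consequences}
\label{sec:consequences}

\subsection{The saturating law is a linear breaking of the symmetry}
\label{sec:saturating}

The rate $y\propto a^{3}$ is small at early times. A symmetry-breaking function of $y$ that is regular there starts, after an irrelevant constant, with a linear term. Keeping this term gives
\begin{equation}
L=-n-A\ln y+\gamma Ay+f ,
\label{eq:Lsat}
\end{equation}
where we take $\gamma>0$. The function $f$ may now depend on $y$, and still vanishes at $W=0$. With $\lambda\equiv1-\gamma y$ we have, in the absence of drift,
\begin{equation}
s^{\mu}=\frac{A\lambda}{y}u^{\mu},\quad \rho=n-A\lambda,\quad \dd Q=A\lambda\,\dd\ln y .
\label{eq:satbg}
\end{equation}
Conservation of $s^{\mu}$ gives $\lambda/y\propto a^{-3}$. On the branch $\lambda>0$ we write this as $\gamma y/\lambda=x\equiv(a/a_{\ast})^{3}$, so that
\begin{equation}
\lambda=\frac{1}{1+x},\quad \frac{\dot y}{y}=3H\lambda,\quad \dot\lambda=-3H\lambda(1-\lambda).
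\label{eq:lambda}
\end{equation}
Substituting in \eqref{eq:satbg},
\begin{equation}
\dot Q=\frac{3AH}{(1+x)^{2}},\qquad \rho=\frac{n_{0}}{a^{3}}-\frac{A}{1+x} .
\end{equation}
\emph{The Lagrangian \eqref{eq:Lsat} yields exactly the saturating law \eqref{eq:Qsat}}, with both of its exponents, and $a_{\ast}$ is an integration constant. The diffusion stops because the expansion drives $y$ to the extremum $y=1/\gamma$ of $L$, the mechanism known from ghost condensation and purely kinetic $k$-essence \cite{ArkaniHamed2004,Scherrer2004}.

We treat both laws together below. The logotropic case is $\gamma=0$, $\lambda=1$, $a_{\ast}=\infty$, and in both cases $c_{s}^{2}=A\lambda^{2}/\rho$.

\subsection{The sharp range of stability and causality}
\label{sec:stability}

On wavelengths short enough for gravity and the expansion to be neglected, let $\mathbf{v}=\dot{\boldsymbol\xi}$ be the velocity associated with a displacement $\boldsymbol\xi$ of the matter, and write $\delta\phi=y\pi$. To second order,
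\begin{equation}
\frac{\delta y}{y}=\dot\pi+\mathbf{v}\cdot\nabla\pi+\tfrac12v^{2},\qquad W=|\mathbf{v}+\nabla\pi|^{2},
\end{equation}
and the term $-n$ contributes $\frac12nv^{2}$ up to a total derivative. On the background $yL_{y}=-A\lambda$ and $y^{2}L_{yy}=A$. With $\alpha\equiv A\lambda+\beta$, so that $n-\alpha=\rho-\beta$, the quadratic Lagrangian is
\begin{equation}
L_{2}=\tfrac12(\rho-\beta)v^{2}+\tfrac12A\dot\pi^{2}-\alpha\,\mathbf{v}\cdot\nabla\pi-\tfrac12\beta|\nabla\pi|^{2}.
\end{equation}
The mixed term is linear in the velocities and drops out of the energy density, which is $\frac12[(\rho-\beta)v^{2}+A\dot\pi^{2}+\beta|\nabla\pi|^{2}]$. We call the background stable if the kinetic terms are positive and this energy is non-negative, that is,
\begin{equation}
A>0,\qquad 0\le\beta<\rho .
\label{eq:stable}
\end{equation}
In particular, \emph{stability fixes the direction of the diffusion}: $\dot Q>0$ in an expanding universe.

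The equations of motion are $(\rho-\beta)\dot{\mathbf v}=\alpha\nabla\dot\pi$ and $A\ddot\pi=\beta\nabla^{2}\pi+\alpha\nabla\cdot\mathbf{v}$. Transverse modes do not propagate. One longitudinal mode has zero speed, and the other has
\begin{equation}
\cp^{2}=\frac1A\left(\beta+\frac{\alpha^{2}}{\rho-\beta}\right)
=c_{s}^{2}+\frac{\beta\,n^{2}}{A\rho\,(\rho-\beta)} ,
\label{eq:speed}
\end{equation}
where the second form uses $n=\rho+A\lambda$. This pair of speeds is known for couplings independent of $n$ \cite{Beltran2021}.\footnote{Shift-symmetric dark sectors are also studied in Ref.~\cite{Beltran2026}, which reports an obstruction to obtaining acceleration from their interactions. Here the present value of $Q$ is set by $\Lambda_{0}$, which enters neither \eqref{eq:stable} nor \eqref{eq:speed}.} What we need is the second form, which shows that stability implies $\cp^{2}\ge c_{s}^{2}$.

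Every such speed is realized. For a constant $0<\cp\le1$ choose
\begin{equation}
f=-\tfrac12\beta W,\qquad
\beta=A\,\frac{\cp^{2}(n-A\lambda)-A\lambda^{2}}{n+A\lambda+A\cp^{2}} ,
\label{eq:beta}
\end{equation}
which solves \eqref{eq:speed}. Then $\rho-\beta=n^{2}/(n+A\lambda+A\cp^{2})$ is positive, and $\beta\ge0$ exactly when $\cp^{2}\rho\ge A\lambda^{2}$. For $\gamma=0$ and $\cp=1$ we obtain an invariant theory whose only constant is $A$,
\begin{equation}
L=-n-A\ln y-\frac{A}{2}\,\frac{n-2A}{n+2A}\,W .
\label{eq:luminal}
\end{equation}

For $\gamma=0$ the conditions $\rho>0$ and $c_{s}^{2}\le1$ amount to $n\ge2A$, or $a\le a_{s}$. Hence \emph{no theory \eqref{eq:L} is both stable and causal for $a>a_{s}$, and the theory \eqref{eq:luminal} is both for all $a\le a_{s}$}. The scale $a_{s}$, found in Refs.~\cite{Chavanis2016,CruzLepe2026} for adiabatic perturbations, limits the entire class.

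The limit disappears when the symmetry is broken. With $r\equiv(a_{M}/a_{\ast})^{3}>1$ we have $\rho>0$ and
\begin{equation}
c_{s}^{2}=\frac{x}{(1+x)[r+(r-1)x]}<\frac1r .
\end{equation}
\emph{For every $a_{\ast}<a_{M}$, the theory \eqref{eq:Lsat}, \eqref{eq:beta} with $1/r\le\cp^{2}\le1$ is stable and causal along the whole history.}

\subsection{Structure grows on all scales}
\label{sec:growth}

We now restore gravity and make no approximation in the wavenumber $k$. The field equations are covariant and the unimodular condition only selects coordinates, so we may use the synchronous gauge \cite{Ma1995}, with spatial metric $a^{2}(\delta_{ij}+h_{ij})$. Define $\Delta$ by $\dot\Delta=-\frac12\dot h_{ii}$. It is the density contrast of freely falling tracers at rest in this gauge.

Write $\delta=\delta n/n$, $u_{i}=-\partial_{i}U$ and $\delta\phi=y\pi$, so that $w_{i}=\partial_{i}(\pi-U)$. Let $-\eta$ be the contrast of the charge density $A\lambda/y$. Equations \eqref{eq:satbg} and \eqref{eq:lambda} give
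\begin{gather}
\delta y/y=\dot\pi+3H\lambda\pi=\lambda\eta ,
\label{eq:deltay}\\
\delta\rhoeff=n\delta+A\lambda\eta,\qquad \delta\peff=-A\lambda^{2}\eta .
\label{eq:deltap}
\end{gather}
The momentum density is $T^{0}{}_{i}=-\partial_{i}\mathcal M$, with $\mathcal M=\rho U+\beta(\pi-U)$. There is no anisotropic stress at this order, so $\dot{\mathcal M}+3H\mathcal M=\delta\peff$. By \eqref{eq:lambda} and \eqref{eq:deltay}, $a^{3}\delta\peff=-\dd(a^{3}A\lambda\pi)/\dd t$, and therefore
\begin{equation}
a^{3}(\mathcal M+A\lambda\pi)=a^{3}\left[(n-\alpha)U+\alpha\pi\right]
\end{equation}
is independent of time. The residual gauge freedom shifts $U$ and $\pi$ by the same function of position. Since $a^{3}n$ is constant, we can use it to set this quantity to zero.

Thus $U=-\alpha\pi/(n-\alpha)$. By \eqref{eq:current}, the velocity potential of $s^{\mu}$ is $V=U-\beta(\pi-U)/(A\lambda)$. Writing \eqref{eq:speed} as $A\cp^{2}(n-\alpha)=\beta n+\alpha A\lambda$ and setting $\chi\equiv\pi/\lambda$, we find
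\begin{equation}
V=-\cp^{2}\chi,\quad U=bV,\quad
b\equiv\frac{A\lambda}{n}\left(1+\frac{\lambda}{\cp^{2}}\right).
\label{eq:b}
\end{equation}
With $K\equiv k^{2}/a^{2}$, the two conservation laws read $\dot\delta=\dot\Delta-KU$ and $-\dot\eta=\dot\Delta-KV$. Together with \eqref{eq:deltay} and the Raychaudhuri equation, whose source is $\frac12(\delta\rhoeff+3\delta\peff)$, they form the closed system
\begin{align}
\dot\chi&=\eta-3H(2\lambda-1)\chi ,
\label{eq:s1}\\
\dot\eta&=-\dot\Delta-\cp^{2}K\chi ,
\label{eq:s2}\\
\dot\delta&=\dot\Delta-b\,(\dot\Delta+\dot\eta) ,
\label{eq:s3}\\
\ddot\Delta+2H\dot\Delta&=\tfrac12\left[n\delta+A\lambda(1-3\lambda)\eta\right].
\label{eq:s4}
\end{align}

In the minimal theory $\cp=c_{s}$ and $b=1$. The charge is locked to the matter, adiabatic data keep $\eta=-\delta$, and \eqref{eq:s1} and \eqref{eq:s2} make $\delta$ oscillate at large $k$. This is the behavior behind the limit of Ref.~\cite{Ferreira2017}. In the theories \eqref{eq:beta}, by contrast, $b$ is of order $A/n$: the charge flows out of an overdensity and leaves the matter behind. To make this quantitative, define
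\begin{equation}
E\equiv\sqrt{\eta^{2}+\cp^{2}K\chi^{2}},\quad
\bar m\equiv2\left(2+\cp^{-2}\right)\frac{a^{3}}{a_{M}^{3}} .
\end{equation}
At an initial time $t_{i}$ with $Q\ge A/2$ we take
\begin{equation}
\delta=\Delta>0,\qquad 0<\dot\Delta\le H\Delta,\qquad E\le\Delta .
\label{eq:data}
\end{equation}
The equality only fixes the additive constant in $\Delta$. The last condition admits both adiabatic data ($\eta=-\delta$, $\chi=0$) and an unperturbed clock. For the parameters of Ref.~\cite{Chavanis2016}, $Q\ge A/2$ holds whenever $a>e^{-94}$. Let $D$ be the growth factor of cold dark matter on the same background,
\begin{equation}
\ddot D+2H\dot D=\tfrac12nD ,
\label{eq:D}
\end{equation}
with the same initial value and slope as $\Delta$.

\emph{In the theories \eqref{eq:beta}, for every $k$ and for as long as $a\le a_{\ast}$ and $\bar m<1$,}
\begin{equation}
\left|\ln\frac{\Delta}{D}\right|\le\frac{\bar m}{3},\qquad
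\left|\frac{\delta}{\Delta}-1\right|\le2\left(1+\cp^{-2}\right)\frac{a^{3}}{a_{M}^{3}} .
\label{eq:bound}
\end{equation}

The proof has three steps. Throughout, $a\le a_{\ast}$ gives $\frac12\le\lambda\le1$, and $A/n=a^{3}/a_{M}^{3}$. We work at first on an interval starting at $t_{i}$ on which $\dot\Delta\ge0$.

The first step bounds the clock. From \eqref{eq:s1}, \eqref{eq:s2} and $\dot K=-2HK$,
\begin{equation}
\frac12\frac{\dd E^{2}}{\dd t}=-\eta\dot\Delta-2(3\lambda-1)H\cp^{2}K\chi^{2}\le E\dot\Delta .
\end{equation}
Hence $E-\Delta$ cannot increase, and $|\eta|\le E\le\Delta$. This is the only place where $k$ enters.

The second step bounds the slip between matter and tracers. The coefficient $b$ increases with time. For $\gamma=0$ it is proportional to $a^{3}$. For $\gamma>0$ it equals $(a_{\ast}/a_{M})^{3}(1-\lambda)(1+\lambda/\cp^{2})$, which decreases with $\lambda$ when $\lambda\ge\frac12$. Put $\sigma=\Delta+\eta$, so that $0\le\sigma\le2\Delta$, and integrate \eqref{eq:s3} by parts:
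\begin{equation}
\delta-\Delta=-b\sigma+\left[b_{i}\sigma_{i}+\int_{t_{i}}^{t}\sigma\,\dot b\,\dd t'\right].
\end{equation}
Because $\Delta$ is nondecreasing, both $b\sigma$ and the bracket lie between $0$ and $2b\Delta$. Thus $|\delta-\Delta|\le2b\Delta$, and $b\le(1+\cp^{-2})A/n$ gives the second inequality in \eqref{eq:bound}. Since $|\lambda(1-3\lambda)|\le2$, Eq.~\eqref{eq:s4} becomes
\begin{equation}
\frac{\dd}{\dd t}(a^{2}\dot\Delta)=\tfrac12a^{2}n\,(1+m)\Delta,\qquad |m|\le\bar m .
\label{eq:m}
\end{equation}
While $\bar m<1$ the right side is positive, so $\dot\Delta$ cannot reach zero. The interval therefore extends over the whole stated range.

The third step compares $\Delta$ with $D$. By \eqref{eq:D}, $D$ and $a^{2}\dot D$ are positive and increasing. Using \eqref{eq:FLRW},
\begin{equation}
\frac{\dd}{\dd t}\!\left[a^{3}(\dot D-HD)\right]=a^{3}\left(\tfrac12A\lambda-Q\right)D\le0 ,
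\end{equation}
because $Q$ increases from a value of at least $A/2$. Hence $\dot D\le HD$. Equations \eqref{eq:D} and \eqref{eq:m} give
\begin{equation}
a^{2}(D\dot\Delta-\Delta\dot D)=\int_{t_{i}}^{t}m\,\Delta\;\dd(a^{2}\dot D),
\end{equation}
whose modulus is at most $\bar m\Delta\,a^{2}\dot D$, since $\bar m\Delta$ increases. Dividing by $a^{2}D\Delta$,
\begin{equation}
\left|\frac{\dd}{\dd t}\ln\frac{\Delta}{D}\right|\le\bar m\,\frac{\dot D}{D}\le\bar mH=\frac13\frac{\dd\bar m}{\dd t}.
\end{equation}
Integration gives the first inequality in \eqref{eq:bound} and completes the proof.

The parameters used in Refs.~\cite{Chavanis2016,CruzLepe2026} give $a_{M}=4.746$, so $a_{M}^{-3}=9.35\times10^{-3}$. For $\cp=1$ the bounds at the present time imply
\begin{equation}
0.98<\frac{\Delta}{D}<1.02,\qquad 0.94<\frac{\delta}{D}<1.06
\label{eq:numbers}
\end{equation}
on every scale, inside or outside the Hubble radius. This applies to the logotropic theory \eqref{eq:luminal} and to its saturating version with any $a_{\ast}\ge1$. A luminal clock is not essential: for $\cp^{2}=\frac12$ the deviation of $\delta/D$ from unity is below $9\%$. The limit $B<6\times10^{-7}$ was obtained by requiring the Jeans length to be less than $8h^{-1}$~Mpc \cite{Ferreira2017}. These theories have no Jeans length, and \eqref{eq:numbers} holds for a value of $B$ about $6000$ times that limit.

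\section{What does not carry over}
\label{sec:nottransfer}

The galactic predictions of Ref.~\cite{Chavanis2016} rest on haloes supported by the logotropic pressure, and these do not exist where $\beta\neq0$. A static equilibrium has no energy flux in the matter frame, so \eqref{eq:T} requires $w_{\mu}=0$. Then $yu_{\mu}$ is a gradient, and the acceleration of the matter is $\mathcal A_{\mu}=-\nabla^{\perp}_{\mu}\ln y$, where $\nabla^{\perp}_{\mu}$ is the gradient projected orthogonally to $u^{\mu}$. The same projection of \eqref{eq:UG} gives $\rho\mathcal A_{\mu}=\nabla^{\perp}_{\mu}Q=-A\lambda\mathcal A_{\mu}$, and hence $n\mathcal A_{\mu}=0$. The matter is in free fall, so its haloes must be supported by its motion, as for cold dark matter. This is the price of \eqref{eq:bound}.

The symmetry fixes the form of the diffusion law, and stability fixes its sign. Neither fixes the size of $A$ or the function $f$, and the identification of $n_{\rm ref}$ with the Planck density remains an initial condition. Likewise, \eqref{eq:Qsat} is exact for the linear breaking term, and higher powers of $y$ would modify it for $a\gtrsim a_{\ast}$.

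Nor is $A$ a temperature. The action is conservative, and the deficit $n-\rho=A\lambda$ is an interaction energy exchanged reversibly at fixed particle number. No heat reservoir is involved, in agreement with Ref.~\cite{CruzLepe2026b}.

Finally, \eqref{eq:action} is a classical effective action, for which we have given no microscopic completion. Our results on stability, causality and growth concern linear perturbations of FLRW. We have not studied well-posedness at finite drift, the bound \eqref{eq:bound} neglects radiation, and no fit to data has been attempted.

\section{Concluding remarks}
\label{sec:conclusions}

The law $\dot Q=3AH$ is what cold matter obeys when it couples to the gradient of a clock whose unit has no physical meaning. Unimodular gravity is essential to this statement, because the symmetry shifts the Lagrangian by a constant. The background correspondence of Ref.~\cite{CruzLepe2026} is the homogeneous sector of the theories \eqref{eq:L}, whose minimal member contains the full nonlinear LDF. The saturating law follows from one additional term, linear in the rate of the clock.

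The action also separates the two difficulties of the logotropic model. The failure to form structure comes from locking the clock charge to the matter, and it can be removed with no change in the expansion history. The breakdown at $a_{s}$ is shared by every invariant theory, and within our class it can be avoided only by breaking the symmetry. The theory \eqref{eq:Lsat}, \eqref{eq:beta} with $\cp=1$ and $1\le a_{\ast}<a_{M}$ overcomes both: its background is stable and causal at all times, and its linear growth obeys \eqref{eq:numbers}.

One possibility remains unexplored. The symmetry allows $f$ to vanish above a threshold density, where the theory would be the minimal one and would admit logotropic cores. The early universe would pass through the same regime and acquire a Jeans scale there. Whether some threshold can preserve both the cores and enough small-scale structure is an open question.

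\end{document}
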